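\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\prob}[1]{\mathrm{P}\left(#1\right)}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\sML}{\hat s_{\mathrm{ML}}}
\newcommand{\sSDR}{\hat s_{\mathrm{SDR}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Diversity Order of the\\ Semidefinite Relaxation Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semidefinite relaxation (SDR) detection of $m$ binary symbols
sent over a real i.i.d.\ Gaussian fading channel with $n\ge m$ outputs.
Jald\'en and Ottersten proved that this detector has diversity $n/2$, the
same as maximum likelihood detection. We give a short and elementary proof of
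their theorem. Every detection error is witnessed by a triangular matrix, and
we bound the probability that a witness exists by testing a single matrix
drawn at random. After a QR factorization of the channel, the test splits into
one estimate per row, which follows from an explicit change of variables. No
covering argument, classification by eigenvalues or manifold theory is needed.
\end{abstract}

\begin{IEEEkeywords}
Semidefinite relaxation, diversity, MIMO detection, Bartlett decomposition.
\end{IEEEkeywords}

\section{Introduction}

This paper concerns the real multiple-input multiple-output (MIMO) channel
\begin{equation}\label{eq:model}
y=Hs+v .
\end{equation}
The message $s$ is uniform on $\{\pm1\}^m$. The channel matrix
$H\in\R^{n\times m}$, with columns $h_1,\dots,h_m$, is random and known to the
receiver. The noise $v\in\R^n$ has i.i.d.\ $\mathcal N(0,\rho^{-1})$ entries,
and $s$, $H$ and $v$ are independent. The dimensions are fixed while the signal
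to noise ratio (SNR) $\rho$ tends to infinity. A detector has \emph{diversity}
$d$ if its error probability is $\rho^{-d+o(1)}$.

The smallest error probability is attained by the maximum likelihood (ML)
detector
\begin{equation}\label{eq:ml}
\sML=\arg\min_{\hat s\in\{\pm1\}^m}\|y-H\hat s\|^2 ,
\end{equation}
but computing it is NP-hard~\cite{Ver89}. The semidefinite relaxation (SDR)
detector~\cite{TR01,MDW02} solves a convex problem instead and rounds the
result. Jald\'en and Ottersten~\cite{JO} proved that this costs no diversity
when $H$ is i.i.d.\ Gaussian and $n\ge m$. Their proof cuts the feasible set
with a hyperplane and partitions the section according to the orders of
magnitude of the eigenvalues. It then covers each part by small balls and
optimizes the resulting exponents. Counting the balls is the hard step. It
takes a long appendix, in which the eigendecompositions are parameterized by
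the implicit function theorem and subjected to an inductive perturbation
analysis. We know of no other proof in the literature.

The contribution of the present work is a proof of the same theorem that
needs none of these steps. It uses the Cholesky and QR factorizations,
Fubini's theorem and one Jacobian. The result is stated as
Theorem~\ref{th:main} in Section~\ref{sec:performance}.

Several ingredients have earlier sources. The two facts with which the proof
of Lemma~\ref{lm:witness} begins appear, in other notation, in Lemmas~1 and~6
of~\cite{JO}, and we prove them again. Triangular factors of the SDR variable
have been used for computation in~\cite{CGS16}. The distribution of the
triangular factor of a Gaussian matrix is due to Bartlett~\cite{Bar33}.
Testing a matrix on an independent random input, in place of the worst input,
is a familiar device. Sankar, Spielman and Teng~\cite{SST06}, for instance,
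use it to bound the least singular value. What we add is the choice of test
matrix and the row estimate of Lemma~\ref{lm:row}.

Section~\ref{sec:sdr} defines the detector and states the theorem. The proof is
outlined in Section~\ref{sec:outline} and carried out in
Sections~\ref{sec:part1} and~\ref{sec:part2}. Section~\ref{sec:ext} discusses
its scope. Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the
Frobenius norm of a matrix, $\ones$ is the all-ones vector and $e_1$ is the
first standard basis vector.

\section{Semidefinite Relaxation}\label{sec:sdr}

\subsection{The SDR Detector}

Let
$$
L\triangleq\begin{bmatrix}H&-y\end{bmatrix}\tr\begin{bmatrix}H&-y\end{bmatrix}.
$$
If $x=(\hat s\tr,1)\tr$, then $\Tr(Lxx\tr)=\|y-H\hat s\|^2$. Replacing $xx\tr$
by an arbitrary positive semidefinite matrix with unit diagonal relaxes
\eqref{eq:ml} to
\begin{equation}\label{eq:sdp}
\min_X\ \Tr(LX)\qquad\text{s.t.}\qquad \diag(X)=\ones,\quad X\succeq0 .
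\end{equation}
The SDR detector takes a minimizer $X^\star$ of \eqref{eq:sdp}, selected by any
measurable rule, and outputs
$$
[\sSDR]_i\triangleq\mathrm{sgn}(X^\star_{i,m+1}),\qquad i=1,\dots,m,
$$
where $\mathrm{sgn}(0)=-1$. The transmitted message gives a feasible point of
\eqref{eq:sdp}, so
\begin{equation}\label{eq:opt}
\Tr(LX^\star)\le\|v\|^2 .
\end{equation}
This is the only consequence of optimality that we use.

\subsection{SDR Performance}\label{sec:performance}

Other analyses of SDR detection characterize when the relaxation is
tight~\cite{JMO03,JLBJ21} or bound its approximation ratio~\cite{So10}. As
pointed out in~\cite{JO}, tightness alone does not give full diversity, and
solutions of higher rank must be taken into account. Full diversity is also
known for detectors based on lattice reduction~\cite{TMK07}, which work on a
different principle. The result to be proved here is Theorem~1 of~\cite{JO}.

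\begin{theorem}\label{th:main}
Let $n\ge m$ and let the entries of $H$ be i.i.d.\ $\mathcal N(0,\sigma^2)$
with $\sigma>0$ fixed. Then
$$
\lim_{\rho\to\infty}\frac{\ln\prob{\sSDR\ne s}}{\ln\rho}
=\lim_{\rho\to\infty}\frac{\ln\prob{\sML\ne s}}{\ln\rho}=-\frac n2 .
$$
\end{theorem}

Dividing $y$ and $H$ by $\sigma$ leaves the minimizers of \eqref{eq:ml} and
\eqref{eq:sdp} unchanged and replaces $\rho$ by $\sigma^2\rho$. We therefore
take $\sigma=1$. Below, $c$ and $C$ denote positive constants that depend only
on the dimensions and may change from line to line.

\section{The SDR Diversity Proof, Outline}\label{sec:outline}

Let $\mathcal T$ be the set of lower triangular $m\times m$ matrices $A$ with
$A_{11}=1$. Such a matrix has
$$
N\triangleq 2+3+\dots+m
$$
free entries ($N=0$ if $m=1$). For $A\in\mathcal T$ define
$$
F(A)\triangleq\begin{bmatrix}\diag(AA\tr)&A\end{bmatrix}\in\R^{m\times(m+1)},
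$$
that is, $A$ with its squared row norms attached as an extra column. Write
$\delta\triangleq\rho^{-1/2}$ for the noise level, and ignore logarithmic
factors for the moment.

The first part of the proof shows that an error produces a bounded
\emph{witness} $A_0\in\mathcal T$ for which $HF(A_0)$ is of order $\delta$. The
witness depends on the channel, but it can be guessed. A random
$A\in\mathcal T$, drawn independently of the channel, falls within $\delta$ of
$A_0$ with probability of order $\delta^N$, and then $HF(A)$ is also of order
$\delta$.

The second part shows that, for such a random $A$, the matrix $HF(A)$ is of
order $\delta$ with probability at most about $\delta^{n+N}$. The error
probability is thus at most about $\delta^{n+N}/\delta^N=\rho^{-n/2}$.

\section{The SDR Diversity Proof, Part I}\label{sec:part1}

Let $\mathcal E$ be the set of pairs $(H,v)$ such that, with $y=H\ones+v$, some
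feasible point $X$ of \eqref{eq:sdp} satisfies
\begin{equation}\label{eq:bad}
\Tr(LX)\le\|v\|^2\qquad\text{and}\qquad X_{1,m+1}\le0 .
\end{equation}
This set is closed, because the feasible set is compact. An error in symbol
$i$ implies $s_iX^\star_{i,m+1}\le0$, in addition to \eqref{eq:opt}. Replace $H$
by $H\Diag(s)$ and $X^\star$ by $SX^\star S$, where $S=\Diag(s_1,\dots,s_m,1)$,
and then exchange the indices $1$ and $i$. This yields \eqref{eq:bad} and
preserves the distribution of $(H,v)$. Hence
\begin{equation}\label{eq:sym}
\prob{\sSDR\ne s}\le m\,\prob{\mathcal E}.
\end{equation}

\begin{lemma}\label{lm:witness}
If $(H,v)\in\mathcal E$, there is an $A_0\in\mathcal T$ with entries in
$[-\sqrt2,\sqrt2]$ such that
$$
\|HF(A_0)\|\le3\|v\| .
$$
\end{lemma}

\noindent\emph{Proof:}
Write the matrix $X$ in \eqref{eq:bad} as the Gram matrix of unit vectors
$x_1,\dots,x_m,z$, and let $W$ be the matrix with rows $(x_j-z)\tr$. Since
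$y=\sum_jh_j+v$,
$$
\Tr(LX)=\Big\|\sum_{j=1}^m h_jx_j\tr-yz\tr\Big\|^2=\|HW-vz\tr\|^2 ,
$$
so \eqref{eq:bad} gives $\|HW\|\le2\|v\|$. For unit vectors
$\|x_j-z\|^2=-2(x_j-z)\tr z$. Thus $\diag(WW\tr)=-2Wz$, and
$\|H\diag(WW\tr)\|\le4\|v\|$.

Let $\alpha\triangleq\|x_1-z\|^2=2-2X_{1,m+1}\ge2$. Take a Cholesky
factorization $A_0A_0\tr=WW\tr/\alpha$ with $A_0$ lower triangular and of
nonnegative diagonal, which exists for every positive semidefinite matrix. Then
$[A_0]_{11}=1$, every row of $A_0$ has squared norm at most $4/\alpha\le2$, and
$$
\|HF(A_0)\|^2=\frac{\|H\diag(WW\tr)\|^2}{\alpha^2}+\frac{\|HW\|^2}{\alpha}
\le6\|v\|^2 .
$$
\hfill$\blacksquare$

From now on, $A$ is a random element of $\mathcal T$ whose $N$ free entries are
i.i.d.\ uniform on $[-2,2]$ and independent of $(H,v)$. We put
$\ell\triangleq\ln\rho$ and recall that $\delta=\rho^{-1/2}$.

\begin{lemma}\label{lm:guess}
There is a constant $\kappa\ge1$ such that, for all large $\rho$,
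$$
\prob{\mathcal E}\le(2/\delta)^N\,\prob{\|HF(A)\|\le\kappa\ell\delta}+C\delta^n .
$$
\end{lemma}

\noindent\emph{Proof:}
Let $\mathcal G$ be the event that $\|H\|\le\ell$ and $\|v\|\le\ell\delta$. Both
$H$ and $v/\delta$ are standard Gaussian, so $\mathcal G$ fails with probability
at most $Ce^{-\ell^2/4}\le C\delta^n$ for large $\rho$.

Fix $(H,v)\in\mathcal E\cap\mathcal G$ and take $A_0$ from
Lemma~\ref{lm:witness}. For $\delta\le1/2$, the probability that every entry of
$A$ is within $\delta$ of the corresponding entry of $A_0$ equals
$(\delta/2)^N$. The polynomial map $F$ is Lipschitz on $[-2,2]^N$, so in that
case
$$
\|HF(A)\|\le\|HF(A_0)\|+\|H\|\,\|F(A)-F(A_0)\|
\le3\ell\delta+C\ell\delta\triangleq\kappa\ell\delta .
$$
Integrating over $(H,v)\in\mathcal E\cap\mathcal G$ gives
$\prob{\|HF(A)\|\le\kappa\ell\delta}\ge(\delta/2)^N\prob{\mathcal E\cap\mathcal G}$.
\hfill$\blacksquare$

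\section{The SDR Diversity Proof, Part II}\label{sec:part2}

It remains to bound the probability that $HF(A)$ is small. We treat a single
row first. Recall that a $\chi_\nu$ variable, the norm of a standard Gaussian
vector in $\R^\nu$, has density proportional to $r^{\nu-1}e^{-r^2/2}$ on
$r>0$.

\subsection{A Single Row}

\begin{lemma}\label{lm:row}
Let $\nu\ge j\ge1$. Let $r\sim\chi_\nu$, $g\sim\mathcal N(0,1)$ and $a$, uniform
on $[-2,2]^j$, be independent. Then, for every $t\in\R^{j+1}$ and
$0<\epsilon\le1/2$,
$$
\prob{\left\|\,r\begin{bmatrix}\|a\|^2\\a\end{bmatrix}
+g\begin{bmatrix}1\\e_1\end{bmatrix}+t\,\right\|\le\epsilon}
\le C\epsilon^{j+1}\ln(1/\epsilon),
$$
where $C$ depends only on $\nu$ and $j$.
\end{lemma}

\noindent\emph{Proof:}
Since $\nu\ge j$, the density of $(r,a)$ is at most $Cr^{j-1}$. Change
variables to
$$
u\triangleq r\|a\|^2,\qquad b\triangleq ra .
$$
This is a diffeomorphism of $(0,\infty)\times(\R^j\setminus\{0\})$ onto itself.
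Substituting first $b=ra$ for fixed $r$, and then $u=\|b\|^2/r$ for fixed $b$,
gives
$$
r^{j-1}\,dr\,da=\frac{dr}{r}\,db=\frac{du}{u}\,db .
$$
The density of $(u,g,b)$ is therefore at most $C/u$.

Put $\theta\triangleq\epsilon^{j+1}$. Extreme values of $u$ are negligible,
because
$$
\prob{u<\theta^3}\le\prob{r<\theta}+\prob{\|a\|<\theta}\le C\theta,
\qquad
\prob{u>1/\theta}\le\theta\,\mathrm{E}\{u\}\le C\theta .
$$
For fixed $u$, the first coordinate of the event in the lemma confines $g$ to
an interval of length $2\epsilon$. For fixed $u$ and $g$, the other coordinates
confine $b$ to a cube of volume $(2\epsilon)^j$. The probability of the event
is thus at most
$$
C\theta+C(2\epsilon)^{j+1}\int_{\theta^3}^{1/\theta}\frac{du}{u}
\le C\epsilon^{j+1}\ln(1/\epsilon).
$$
\hfill$\blacksquare$

\subsection{The Full Matrix}

\begin{lemma}\label{lm:matrix}
If $n\ge m$ and $0<\epsilon\le1/2$, then
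$$
\prob{\|HF(A)\|\le\epsilon}\le C\epsilon^{n+N}\ln^{m-1}(1/\epsilon).
$$
\end{lemma}

\noindent\emph{Proof:}
Apply Gram--Schmidt to the columns of $H$ from the last to the first. This
gives $H=QR$, where $Q$ has orthonormal columns $q_1,\dots,q_m$ and $R$ is
$m\times m$ lower triangular. The entries of $R$ are independent, with
$$
R_{jj}\sim\chi_{n-m+j},\qquad R_{jk}\sim\mathcal N(0,1)\quad(k<j).
$$
This is the Bartlett decomposition~\cite{Bar33}. To verify it, condition on
$h_{k+1},\dots,h_m$ and extend $q_{k+1},\dots,q_m$ to an orthonormal basis. The
coordinates of $h_k$ in this basis are i.i.d.\ standard normal. Column $k$ of
$R$ consists of $m-k$ of them, together with the norm of the other $n-m+k$.

We have $\|HF(A)\|=\|RF(A)\|$. Let $a_k\tr$ be row $k$ of $A$, so that
$a_1=e_1$. Written as a column, row $j$ of $RF(A)$ is
$$
\xi_j\triangleq\sum_{k=1}^jR_{jk}\begin{bmatrix}\|a_k\|^2\\a_k\end{bmatrix}.
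$$
It involves only the first $j$ rows of $R$ and $A$, and only its first $j+1$
coordinates can be nonzero. Since $\|\xi_1\|=\sqrt2R_{11}$,
$$
\prob{\|\xi_1\|\le\epsilon}\le C\epsilon^{n-m+1}.
$$
For $j\ge2$, condition on all entries of $R$ and $A$ except $R_{jj}$, $R_{j1}$
and $a_j$. This fixes $\xi_1,\dots,\xi_{j-1}$, as well as the sum $t$ of the
terms of $\xi_j$ with $1<k<j$. Apply Lemma~\ref{lm:row} with $r=R_{jj}$,
$g=R_{j1}$ and $a$ equal to the first $j$ coordinates of $a_j$. Its hypothesis
holds because $\nu=n-m+j\ge j$. Hence
$$
\prob{\|\xi_j\|\le\epsilon\ \middle|\ \xi_1,\dots,\xi_{j-1}}
\le C\epsilon^{j+1}\ln(1/\epsilon).
$$
If $\|RF(A)\|\le\epsilon$, then $\|\xi_j\|\le\epsilon$ for every $j$.
Multiplying the $m$ bounds proves the lemma, since
$$
(n-m+1)+\sum_{j=2}^m(j+1)=n+N .
$$
\hfill$\blacksquare$

\medskip
\noindent\emph{Proof (of Theorem~\ref{th:main}):}
Take $\epsilon=\kappa\ell\delta$. For large $\rho$ we have $\epsilon\le1/2$ and
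$\ln(1/\epsilon)\le\ell$. By \eqref{eq:sym} and Lemmas~\ref{lm:guess}
and~\ref{lm:matrix},
\begin{equation}\label{eq:upper}
\prob{\sSDR\ne s}\le C\delta^{-N}(\ell\delta)^{n+N}\ell^{m-1}+C\delta^n
\le C\rho^{-n/2}(\ln\rho)^{n+N+m-1}.
\end{equation}

The lower bound is standard. A receiver that is told $s_2,\dots,s_m$ must still
decide $s_1$ from $h_1s_1+v$. Given $H$, its error probability is at least
$\Phi(-\|h_1\|/\delta)$, where $\Phi$ is the standard normal distribution
function. Since ML detection is optimal, for $\rho\ge1$,
\begin{equation}\label{eq:lower}
\prob{\sSDR\ne s}\ge\prob{\sML\ne s}\ge\Phi(-1)\,\prob{\|h_1\|\le\delta}
\ge c\rho^{-n/2}.
\end{equation}
Taking logarithms in \eqref{eq:upper} and \eqref{eq:lower} gives both limits.
\hfill$\blacksquare$

\section{Extensions}\label{sec:ext}

\subsection{Inexact Solutions}

The program \eqref{eq:sdp} need not be solved exactly. Suppose that the
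detector rounds a feasible point whose objective value is within $1/\rho$ of
the minimum. Then $\|v\|^2$ is replaced by $\|v\|^2+\delta^2$ in \eqref{eq:opt}
and \eqref{eq:bad}, and the bound in Lemma~\ref{lm:witness} becomes
$3(\|v\|+\delta)$. This affects only the constant $\kappa$, so \eqref{eq:upper}
still holds.

\subsection{Other Channel Models}

Let $n\ge m$ and let the entries of $H$ be jointly Gaussian with any fixed mean
and nonsingular covariance. The density of $H$ is at most a constant times an
i.i.d.\ zero-mean Gaussian density of sufficiently large variance, so
\eqref{eq:upper} carries over. So does \eqref{eq:lower}, because $h_1$ has a
continuous positive density. The diversity is again $n/2$.

The argument uses $n\ge m$ in the factorization $H=QR$ and in the hypothesis
$\nu\ge j$ of Lemma~\ref{lm:row}. It does not give the separate partial bound
for $n<m$ in Theorem~2 of~\cite{JO}. Like the proof in~\cite{JO}, it does not
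apply to complex channels, whose real representation has repeated entries.

\section{Conclusions}

We have given an elementary proof that the SDR detector has diversity $n/2$ on
real Gaussian channels with $n\ge m$. One random triangular test matrix handles
solutions of every rank at once. The condition $n\ge m$ has a simple role: it
makes the density of each diagonal entry $R_{jj}$ at most a constant times
$r^{j-1}$, which is the factor needed in the change of variables for row $j$.

\end{document}
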